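# Neutron single spin asymmetries from semi-inclusive DIS off ³He beyond the effective polarizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nuclear convolution for semi-inclusive deep inelastic scattering off polarized ³He is inverted in the Bjorken limit, with no model for the nucleon. The inversion is exact for weighted moments. In a finite bin it holds to any given order in the nucleon velocity, with an explicit error bound. Both results allow for a spectral function distorted by final state interactions, which can add a term to the Sivers asymmetry. In impulse approximation a closed extraction formula is obtained, whose error is of fourth order in the velocity. The error of the effective polarization formula is of second order.

The flavour dependence seen in semi-inclusive deep inelastic scattering (SIDIS) off transversely polarized protons and deuterons [1] led to a first measurement on ³He at JLab, and to a program aiming at percent precision [2]. The neutron asymmetries are extracted through

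$$A_n^i\simeq\frac{1}{p_nd_n}\left(A^i_{\rm He}-2p_pd_pA^i_p\right),\tag{1}$$

where $i$ means Collins or Sivers, $p_N$ are the effective polarizations and $d_N$ the dilution factors. This formula comes from inclusive DIS [3]. In Ref. [4] it was found to work to a few percent in impulse approximation (IA), for specific nucleon models. In Ref. [5] final state interactions (FSI) were included through a distorted spectral function, and the products $p_Nd_N$ were found numerically to be almost unchanged. Light-front nucleon distributions and polarizations were obtained in Ref. [6]. In the inclusive case, smearing corrections [7, 8] and an iterative unfolding [9] are available.

Here, the numerical validation of Eq. (1) is replaced by extraction formulas whose accuracy is proved for arbitrary nucleon structure. The dependence on the hadron transverse momentum and the mixing of the azimuthal modulations are retained.

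The framework is the leading twist convolution, with unmodified nucleons of mass $m$ in a nucleus of mass $M_A$. The variables $y,z,Q^2$ are fixed, axis 3 is opposite to the photon, and $\boldsymbol\kappa=\mathbf P_{h\perp}/(zm)$, with modulus $\kappa$ and azimuth $\phi$. For target polarization $\mathbf S$, the cross section per $dx\,d^2\kappa$ is $\sigma^0+\mathbf S\cdot\boldsymbol\sigma$, normalized as a parton density. Positivity gives $|\boldsymbol\sigma|\le\sigma^0$. For an unpolarized beam,

$$\mathbf S\cdot\boldsymbol\sigma=S_T\left[\sin(\phi-\phi_S)\sigma^{\rm Siv}+\sin(\phi+\phi_S)\sigma^{\rm Col}+\sin(3\phi-\phi_S)\sigma^{\rm Pr}\right]+S_3\sin2\phi\,\sigma^{L}.$$

With $d_N=\sigma^0_N/\sigma^0_{\rm He}$, Eq. (1) reads $\sigma^i_{\rm He}\simeq p_n\sigma^i_n+2p_p\sigma^i_p$.

A bound nucleon has plus momentum fraction $\alpha m/M_A$ and transverse momentum $\mathbf p$. An event at $(x,\boldsymbol\kappa)$ on that nucleon is observed at $(\alpha x,\boldsymbol\kappa+x\mathbf p/m)$. Let $\langle\cdot\rangle$ be the integral over the unpolarized nucleon distribution, so that $\langle1\rangle=1$ in IA and $\langle 1\rangle\le1$ with absorption. The light-front spin density of the nucleon has components $T(1,\mathbf S)$, where $T$ is a $4\times4$ matrix with $T_{00}=1$.

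For a four-component weight $W$, write $(W,\sigma)=\int dx\,d^2\kappa\,(W_0\sigma^0+\mathbf W\cdot\boldsymbol\sigma)$. The convolution is then

$$(W,\sigma_{\rm He})=\sum_N(K^NW,\sigma_N),\qquad (K^NW)(x,\boldsymbol\kappa)=\left\langle T\,W(\alpha x,\boldsymbol\kappa+x\mathbf p/m)\right\rangle_N ,\tag{2}$$

where the sum runs over the neutron and the two protons.

The distribution may be distorted by FSI, provided that the distortion does not depend on $x,\boldsymbol\kappa$ and respects rotations about axis 3 and reflections in planes containing it. These symmetries give

$$M_N(s)\equiv\langle T\alpha^s\rangle_N={\rm diag}\,(f_N,h_N,h_N,g_N)(s).$$

The matrix $M_n(0)$ is taken to be invertible, which means that the neutron is not completely depolarized. Momenta are cut off at an arbitrarily large value, and $\alpha$ stays away from zero.

Equation (2) turns the extraction into a problem in which the nucleon structure does not appear. If $K^nW=w$, then

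$$(w,\sigma_n)=(W,\sigma_{\rm He})-2(K^pW,\sigma_p).\tag{3}$$

The first result is that *for $w=x^sP_j(\boldsymbol\kappa)$, with $P_j$ any homogeneous polynomial weight of degree $j$, the equation $K^nW=w$ is solved exactly in finitely many steps, except at isolated values of $s$.*

In fact, $K^n[x^sP_j]$ equals $x^sM_n(s)P_j$ plus terms $x^{s+k}P_{j-k}$ with $1\le k\le j$. The system is triangular, and back substitution solves it whenever $M_n(s),\dots,M_n(s+j)$ are invertible. Since $\det M_n(s)$ is entire and nonzero at $s=0$, its zeros are isolated. By uniqueness of the Mellin transform, the data fix the $\kappa$-moments of $\sigma_n$ as functions of $x$, up to any order at which they converge.

The usual weighted asymmetries [10] correspond to $w=x^s(0,\kappa_2,\pm\kappa_1,0)$, with the upper sign for Collins. Define $I^i(s)=\int dx\,d^2\kappa\,x^s\kappa\,\sigma^i$ and $I^0(s)=\int dx\,d^2\kappa\,x^s\sigma^0$. The shift of $\boldsymbol\kappa$ in Eq. (2) produces the averages $\langle\alpha^s(T_{\mu1}p_2\pm T_{\mu2}p_1)\rangle$. Axial symmetry removes those with $\mu=1,2$ and those with the upper sign, and reflection removes $\mu=3$. One is left with the exact relations

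$$\begin{aligned}
I^{\rm Col}_{\rm He}(s)&=\sum_Nh_N(s)\,I^{\rm Col}_N(s),\qquad I^0_{\rm He}(s)=\sum_N f_N(s)\,I^0_N(s),\\
I^{\rm Siv}_{\rm He}(s)&=\sum_N\left[h_N(s)\,I^{\rm Siv}_N(s)+\eta_N(s)\,I^0_N(s+1)\right],
\end{aligned}\tag{4}$$

where $\eta_N(s)=\langle\alpha^s(T_{01}p_2-T_{02}p_1)\rangle_N/m$.

The term with $\eta_N$ survives when the nucleons have no Sivers asymmetry, so no redefinition of $p_Nd_N$ can account for it. It vanishes in IA, but not in general. To see this, take a spin independent Glauber factor $\mathcal G$ [5] and work at leading order in the velocity, $\alpha\to1$. By closure, the distorted distribution is the momentum distribution of $\mathcal G\Psi$. For nuclear spin along axis 1, the mean of $p_2$ is

$$\int|\mathcal G|^2j_2+\int\Psi^\dagger\Psi\;{\rm Im}(\mathcal G^*\partial_2\mathcal G),\qquad j_2={\rm Im}(\Psi^\dagger\partial_2\Psi).$$

By time reversal, $j_2$ is odd and $\Psi^\dagger\Psi$ is even under spin reversal. Therefore $\eta_N=(2/m)\int|\mathcal G|^2j_2$.

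Consider a profile that is linear across the nucleus, $|\mathcal G|^2=G_0+G_1r_3$, with $\mathbf r$ the position of the struck nucleon relative to the center of mass. Rank two tensors have no expectation value for $J=1/2$, so $\langle r_3p_2\rangle=-\frac12\langle(\mathbf r\times\mathbf p)_1\rangle$. Using $\mathbf J=\mathbf L+\frac12\sum\boldsymbol\sigma_{\rm Pauli}$, one gets

$$\eta_n+2\eta_p=-\frac{G_1}{2m}\,(1-p_n-2p_p)\simeq-0.10\,\frac{G_1}{m},\tag{5}$$

with the polarizations of Ref. [8]. This is the nuclear version of a mechanism known for quarks, orbital motion combined with absorption [11].

Moments require a wide kinematical coverage, so the extraction in a finite bin is considered next. Let $w$ be a smooth window with compact support in $x>0$, and set

$$X_{1,2}=x\,\partial/\partial\kappa_{1,2},\qquad X_3=D=x\,\partial/\partial x,\qquad \mathbf t=\left(\frac{\mathbf p}{m}\frac{\ln\alpha}{\alpha-1},\ \ln\alpha\right).$$

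The flow of $\mathbf t\cdot X$ for unit time is the displacement in Eq. (2), and $|\mathbf t|$ reduces to the velocity for a slow nucleon. With $K^N_j=\langle T(\mathbf t\cdot X)^j\rangle_N/j!$, define for any order $r$

$$\begin{gathered}
W^{(0)}=(K^n_0)^{-1}w,\qquad W^{(k)}=-(K_0^n)^{-1}\sum_{j=1}^kK^n_jW^{(k-j)},\\
W=\sum_{k\le r}W^{(k)},\qquad W'=\sum_{j+k\le r}K^p_jW^{(k)} .
\end{gathered}$$

Both $W$ and $W'$ vanish outside the bin. The second result is that *for all nucleon cross sections allowed by positivity,*

$$\left|(w,\sigma_n)-(W,\sigma_{\rm He})+2(W',\sigma_p)\right|\le\gamma_{r+1}\,v^{r+1}\,\|w\|_{r+1}\,(Y_n+2Y_p).\tag{6}$$

The quantities in this bound are defined as follows:

- $v^{r+1}=\max_N\langle|\mathbf t|^{r+1}\rangle_N$.
- $\|w\|_j$ is the supremum of $|(\mathbf e_1\cdot X)\cdots(\mathbf e_j\cdot X)w|$ over points and unit vectors, in the norm $|w|=|w_0|+|\mathbf w|$.
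- $Y_N$ is the largest unpolarized yield $\int\sigma^0_N$ in a region that one of the flows carries onto the bin in a time $\tau\le1$.
- $\gamma_0=1$ and $\gamma_k=\beta\sum_{j=1}^k\gamma_{k-j}/j!$, with $\beta=2\|(K_0^n)^{-1}\|$.

To prove it, note that $T$ maps spin densities to spin densities, so $|T(1,\pm\mathbf e)|\le2[T(1,\pm\mathbf e)]_0$. With $T_{00}=1$, the half sum and half difference give $\|T\|\le2$. Hölder's inequality then gives $\|K_j^NV\|_l\le2v^j\|V\|_{j+l}/j!$ for $j\le r+1$. By induction,

$$\|W^{(k)}\|_l\le\tfrac12\beta\gamma_kv^k\|w\|_{k+l}.$$

The recursion ensures that $\sum_{j+k\le r}K^n_jW^{(k)}=w$. Hence both $K^nW-w$ and $K^pW-W'$ have the form

$$\sum_{k\le r}\Big(K^N-\sum_{j\le r-k}K^N_j\Big)W^{(k)}.$$

Each term is a Taylor remainder along the flow. Writing it in integral form and using $|\boldsymbol\sigma|\le\sigma^0$, its pairing with $\sigma_N$ is at most

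$$\frac{2v^{r+1-k}}{(r+1-k)!}\,\|W^{(k)}\|_{r+1-k}\,Y_N .$$

The sum over $k$ is at most $\gamma_{r+1}v^{r+1}\|w\|_{r+1}Y_N$, and Eq. (6) follows from Eq. (2).

No smoothness of the polarized nucleon distributions has been used. The case $r=0$ is Eq. (1), with transverse light-front polarizations. The constants are conservative: for a given spectral function, the neutron term can be replaced by $\int|K^nW-w|\,\sigma_n^0$, and similarly for the proton.

In IA, rotational invariance leads to a closed form. The light-front description with a Bakamjian–Thomas wave function is adopted [6]. The nucleon has intrinsic momentum $\mathbf k=m\sinh\rho\;\hat{\mathbf k}$ and four-velocity $u$, and

$$\alpha=e^{-\delta}u^+,\qquad\mathbf p=m\mathbf u_\perp,\qquad u^+=u^0+u^3,\qquad e^{\delta}=M_0/M_A ,$$

where $M_0$ is the free mass of the three nucleons. The binding parameter $\delta>0$ is of order $v^2$.

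At fixed $\rho$ and $\delta$, the direction $\hat{\mathbf k}$ is uniformly distributed. Rotations and parity force the canonical polarization of the nucleon to be $\mathsf t\,\mathbf S$, where

$$\mathsf t=t_\parallel\hat{\mathbf k}\hat{\mathbf k}+t_\perp(1-\hat{\mathbf k}\hat{\mathbf k}),\qquad|t_\parallel|,|t_\perp|\le1 .$$

Then $T={\rm diag}(1,\mathsf R\,\mathsf t)$, with $\mathsf R$ the Melosh rotation, and $p_N=\langle\bar t\,\rangle_N$, with $\bar t=(t_\parallel+2t_\perp)/3$. For $\Phi=x\sigma$, Eq. (2) becomes

$$\Phi_{\rm He}(x,\boldsymbol\kappa)=\sum_N\left\langle(\mathcal M\Phi_N)(e^\delta x,\boldsymbol\kappa)\right\rangle_N,\qquad
\mathcal M\Phi=\int\frac{d\Omega_k}{4\pi}\,T^{\sf T}\,\Phi\!\left(\frac{x}{u^+},\boldsymbol\kappa-\frac{x\mathbf u_\perp}{u^+}\right).\tag{7}$$

Give the half space $x>0$ the hyperbolic metric $(dx^2+d\boldsymbol\kappa^2)/x^2$, for which the $X_a$ are orthonormal, and regard $\boldsymbol\Phi$ as the vector field $\Phi^aX_a$. The key observation is that *$\mathcal M$ is a mean over the hyperbolic sphere of radius $\rho$, in which $\boldsymbol\Phi$ is parallel transported to the center and multiplied by $\mathsf t$.*

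Indeed, the light-front spin axes are the following unit vectors orthogonal to $u$. The first two, $e_{1,2}$, have zero plus component and unit transverse components, and $e_3=u-(1,0,0,-1)/u^+$. The map $u\mapsto(x/u^+,\boldsymbol\kappa-x\mathbf u_\perp/u^+)$ sends $e_a$ to $-X_a$. It is therefore an isometry from the velocity hyperboloid to the half space, and it sends the rest velocity to $(x,\boldsymbol\kappa)$. The canonical axes are obtained by a pure boost, which is parallel transport along the geodesic from rest to $u$ [12]. Thus $\mathsf R$ is the matrix of that transport in the frame $X_a$.

The connection is $\nabla_iX_j=\delta_{ij}X_3$, $\nabla_iX_3=-X_i$ and $\nabla_3X_a=0$, with $i,j=1,2$. The scalar Laplacian, the divergence and the vector Laplacian $\Delta_{\rm v}=\nabla^a\nabla_a$ follow:

$$\begin{gathered}
\Delta=D^2-2D+x^2\partial_i\partial_i,\qquad{\rm div}\,V=x\partial_iV_i+(D-2)V_3,\\
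(\Delta_{\rm v}V)_i=(\Delta-1)V_i-2x\partial_iV_3,\qquad(\Delta_{\rm v}V)_3=(\Delta-2)V_3+2x\partial_iV_i .
\end{gathered}\tag{8}$$

The eigenvalues of $\mathcal M$ are obtained by standard harmonic analysis [13]. Let $\Delta F=(\nu^2-1)F$. In polar coordinates about any point, the $S$ and $P$ waves of $F$ are the regular solutions of the radial equation. They are $\varphi F$ and $\chi\sinh\rho\;\hat{\mathbf k}\cdot\nabla F$, with $F$ and $\nabla F$ taken at the center and

$$\varphi(\rho)=\frac{\sinh\nu\rho}{\nu\sinh\rho},\qquad\chi(\rho)=\frac{3\varphi'(\rho)}{(\nu^2-1)\sinh\rho}.$$

Hence $\mathcal MF=\varphi F$. Only the radial and tangential $P$-wave amplitudes of a vector field contribute to its mean, with weights $t_\parallel/3$ and $2t_\perp/3$. For $\nabla F$ these amplitudes are $(\chi\sinh\rho)'$ and $\chi$.

Take next a field with ${\rm div}\,V=0$ and $\Delta_{\rm v}V=(\nu^2-2)V$. Since $\nabla_a\nabla_b\cosh\rho=\delta_{ab}\cosh\rho$, the function $V\cdot\nabla\cosh\rho$ obeys the same equation as $F$. The radial amplitude is therefore $\chi$, and ${\rm div}\,V=0$ fixes the tangential one to be $(\chi\sinh^2\rho)'/(2\sinh\rho)$. The eigenvalues on the two kinds of field are

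$$H^\parallel_\nu=\frac{t_\parallel(\chi\sinh\rho)'+2t_\perp\chi}{3},\qquad
H^\perp_\nu=\frac13\left[t_\parallel\chi+t_\perp\frac{(\chi\sinh^2\rho)'}{\sinh\rho}\right].\tag{9}$$

Explicit eigenfields are built from $F=xI_\nu(bx)e^{i\mathbf b\cdot\boldsymbol\kappa}$, with $I_\nu$ the modified Bessel function. They are $\nabla F$, the divergence free field $(b_2,-b_1,0)F$, and the curl of the latter. The mean $\mathcal M$ is symmetric for the volume $dx\,d^2\kappa/x^3$. It follows that Fermi motion acts multiplicatively, to all orders, on the corresponding moments. For example, it multiplies

$$\int dx\,d^2\kappa\;x^{-1}I_\nu(bx)\,J_1(b\kappa)\,\sigma^{\rm Siv}$$

by $H^\perp_\nu$, for every $b$ and for ${\rm Re}\,\nu$ large enough to give convergence. These weights combine the ideas of Bessel weighting and of Nachtmann moments [14].

The dilation $e^\delta$ in Eq. (7) does not preserve these modes at $b\neq0$. It does preserve the weights of Eq. (4), so that exactly $h_N(s)=\langle e^{-s\delta}H^\perp_{s+1}\rangle_N$. As a check, for $t_\parallel=t_\perp=1$ Eq. (9) gives

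$$H^\perp_1=\frac{2+\cosh\rho+\rho/\sinh\rho}{2+2\cosh\rho}.$$

This is the angular average of the known Melosh factor for transversity, $(1+u^+)^2/[(1+u^+)^2+\mathbf u_\perp^2]$ [15].

The third result includes binding. *In IA, at each $x$ and $\boldsymbol\kappa$, for six times differentiable cross sections,*

$$\boxed{\;\boldsymbol\Phi_n=\frac1{p_n}\Big(1-\frac{\mathcal L_n}{p_n}\Big)\Big[\boldsymbol\Phi_{\rm He}-2(p_p+\mathcal L_p)\boldsymbol\Phi_p\Big]+O(v^4),\;}\tag{10}$$

*where $O(v^4)$ stands for $O(\langle\rho^4+\delta^2\rangle)$ and*

$$\begin{gathered}
\mathcal L_N=\varepsilon_ND+B_N\Delta_{\rm v}+C_N(\nabla\,{\rm div}-1),\\
\varepsilon_N=\langle\bar t\,\delta\rangle_N,\qquad B_N=\tfrac1{30}\langle\rho^2(t_\parallel+4t_\perp)\rangle_N,\qquad C_N=\tfrac1{15}\langle\rho^2(t_\parallel-t_\perp)\rangle_N .
\end{gathered}$$

The same formula holds for $\Phi^0$, with $p_N\to1$ and $\mathcal L_N\to\langle\delta\rangle_ND+\langle\rho^2\rangle_N\Delta/6$. The asymmetries are the ratios of the two.

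To derive it, expand $\mathcal M\boldsymbol\Phi$ along the geodesics leaving the center. The odd orders vanish, because $\mathsf t$ is even in $\hat{\mathbf k}$. At second order one uses

$$\overline{\hat k_a\hat k_b\hat k_c\hat k_d}=\tfrac1{15}(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}),\qquad\nabla_b\nabla_aV_b=\nabla_a{\rm div}\,V-2V_a ,$$

which give the $B$ and $C$ terms. The remainder is at most $\rho^4\|\nabla^4\boldsymbol\Phi\|/24$.

The dilation is a displacement by $\delta$ along a geodesic on which the frame is parallel. It is expanded to first order in the leading term and to zeroth order in the $\rho^2$ term. Therefore

$$\begin{gathered}
\boldsymbol\Phi_{\rm He}=\sum_N\left[(p_N+\mathcal L_N)\boldsymbol\Phi_N+\mathbf R_N\right],\\
|\mathbf R_N|\le\tfrac12\langle\delta^2\rangle\|\nabla^2\boldsymbol\Phi_N\|+\tfrac12\langle\delta\rho^2\rangle\|\nabla^3\boldsymbol\Phi_N\|+\tfrac1{24}\langle\rho^4\rangle\|\nabla^4\boldsymbol\Phi_N\| .
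\end{gathered}\tag{11}$$

Here $\|\nabla^j\boldsymbol\Phi\|$ is the supremum of the $j$-th covariant derivative over the region swept by the geodesics.

Substituting Eq. (11) into the explicit term of Eq. (10) gives $\boldsymbol\Phi_n$ plus

$$-\frac{\mathcal L_n^2\boldsymbol\Phi_n}{p_n^2}+\frac1{p_n}\Big(1-\frac{\mathcal L_n}{p_n}\Big)(\mathbf R_n+2\mathbf R_p).$$

The argument in Eq. (7) depends smoothly on $x,\boldsymbol\kappa,\rho\hat{\mathbf k},\delta$. The same Taylor expansion thus applies to the first two derivatives, which are all that $\mathcal L_n\mathbf R_N$ involves. Every term is $O(v^4)$, as claimed. The scalar case is identical, with $\mathsf t=1$.

Equation (11) also gives the leading error of Eq. (1) on the polarized cross section, namely $(\mathcal L_n\boldsymbol\Phi_n+2\mathcal L_p\boldsymbol\Phi_p)/p_n$. It is of order $v^2$. Since it contains derivatives, no choice of constant polarizations removes it.

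For use on data, one inserts

$$\Phi^1+i\Phi^2=i\left(e^{-i\phi}\Phi^{\rm Col}-e^{i\phi}\Phi^{\rm Siv}-e^{3i\phi}\Phi^{\rm Pr}\right),\qquad\Phi^3=\sin2\phi\,\Phi^L$$

in Eq. (8), and finds

$$\begin{aligned}
(\mathcal L\Phi)^{\rm Siv}&=\Lambda_1\Phi^{\rm Siv},\\
(\mathcal L\Phi)^{\rm Col}&=\Lambda_1\Phi^{\rm Col}+x(\partial_\kappa+2/\kappa)Z,\\
(\mathcal L\Phi)^{\rm Pr}&=\Lambda_3\Phi^{\rm Pr}+x(\partial_\kappa-2/\kappa)Z,
\end{aligned}\tag{12}$$

where

$$\begin{aligned}
\Lambda_l&=\varepsilon D-C+B\left[D^2-2D-1+x^2\left(\partial_\kappa^2+\partial_\kappa/\kappa-l^2/\kappa^2\right)\right],\\
Z&=\tfrac12C\left[x(\partial_\kappa-1/\kappa)\Phi^{\rm Col}+x(\partial_\kappa+3/\kappa)\Phi^{\rm Pr}+(D-2)\Phi^L\right]-B\,\Phi^L .
\end{aligned}$$

The Sivers amplitude is extracted on its own. The Collins amplitude mixes with the pretzelosity and $\sin2\phi$ amplitudes, and the mixing disappears in the weighted moments of Eq. (4).

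To the order needed, $B=\mathcal F^{(2)}_\sigma/6-\mathcal F^{(2)}_t/45$ and $C=\mathcal F^{(2)}_t/15$, in terms of the momentum moments tabulated in Ref. [8]. For the spectral function of Kievsky *et al.*, that table gives $(\mathcal F^{(2)}_\sigma,\mathcal F^{(2)}_t)=(0.018,\,0.013)$ for the neutron and $(-0.002,\,0.009)$ for the proton, with $p_n=0.856$ and $p_p=-0.029$. Hence

$$B_n\simeq2.7\times10^{-3},\quad C_n\simeq0.9\times10^{-3},\quad B_p\simeq-0.5\times10^{-3},\quad C_p\simeq0.6\times10^{-3}.$$

As an illustration, take $\Phi^{\rm Siv}\propto P_{h\perp}\exp(-P_{h\perp}^2/0.25\,{\rm GeV}^2)$. At small $P_{h\perp}$, the transverse derivatives in Eq. (12) give a relative correction of $-0.09\,x^2z^2$. This is $0.2\%$ at $x=0.3$, $z=0.5$, which supports the neglect of transverse smearing in the kinematics of Ref. [4]. It reaches $1.6\%$ at $x=0.6$, $z=0.7$.

All these statements concern the convolution (2). Power corrections, modifications of the bound nucleon, non-nucleonic components and FSI that change the energy or flavour of the hadron lie outside it, and the uncertainty of the wave function remains. Equation (6) is an estimate at fixed order, and convergence as $r\to\infty$ is not claimed. Narrow windows enlarge both that bound and the statistical error. Within this framework, the main conclusion is that the residual error of Eq. (1) can be removed without modelling the neutron: exactly through Eqs. (3) and (4), and to a proved higher order through Eqs. (6) and (10).

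The constants $\varepsilon_N$, the higher moments in Eq. (11) and the value of $\eta_N$ for a realistic Glauber profile have not been evaluated here. They depend only on the nuclear wave function and on the distortion, and their calculation is the natural next step.
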